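\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Stable realization of refinement monoids]{Representation of refinement monoids over von Neumann regular algebras, up to stable isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Realization Problem asks whether every countable conical refinement monoid $M$ is the monoid $\V(R)$ of finitely generated projective modules over a von Neumann regular ring $R$. We solve the stable form of this problem when $M$ is weakly divisible or cancellative, in particular when $M$ is simple. Neither separativity nor unperforation is assumed. Over any countable field we construct a countable regular algebra $R$, without identity, and a surjective homomorphism $\pi\colon\V(R)\to M$ such that: (a) elements with the same image under $\pi$ are stably equal; (b) $K_0(R)$, with its preorder, is the Grothendieck group of $M$; (c) the same holds for the ideal of $R$ lying over any order-ideal of $M$; (d) $R$ is strongly separative. For an arbitrary countable conical refinement monoid, we show that its Grothendieck group is an order retract, with free complement, of the $K_0$ of a regular algebra.
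\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Baccella showed in \cite{Bac} that every artinian poset with a finite cofinal subset is the primitive spectrum of a semiartinian unit-regular algebra. The next task he proposed was to determine the ordered groups $K_0(R)$ of such algebras, and with Spinosa he realized in \cite{BS} the dimension groups attached to these posets. Behind these results lies the \emph{Realization Problem}, which goes back to Goodearl \cite{Goo2} and is surveyed in \cite{Ara}: is every countable conical refinement monoid isomorphic to $\V(R)$ for some regular ring $R$? Wehrung \cite{Weh2} showed that a bound on the cardinality is necessary.

The answer is positive for dimension monoids \cite{Ell,EHS}, for the monoids $G\sqcup\{0\}$ with $G$ a countable group \cite{AGP}, and for finitely generated monoids \cite{ABP}. The most recent result covers the super adaptable monoids of Ara, Bosa, Cantier, Pardo and Vilalta \cite{ABCPV}. All these monoids are direct limits of finitely generated refinement monoids, so they are separative and unperforated. Some individual monoids that are not such limits have been realized as well \cite{CL,AG}. However, countable refinement monoids can fail both separativity and unperforation, even when they are simple \cite{Weh1}.

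The \emph{stable form} of the problem asks only for the Grothendieck group $G(M)$, with its preorder, to be of the form $K_0(R)$. This too goes beyond the classes above. Moncasi \cite{Mon} found a regular ring whose $K_0$ does not have Riesz interpolation, and Pardo \cite{Par} showed that an asymptotic form of refinement nevertheless holds in the $K_0$ of every exchange ring. We know of no earlier converse that applies to non-separative monoids.

Our main result, Theorem \ref{main}, is such a converse. Let $M$ be a countable conical refinement monoid that is weakly divisible or cancellative; this includes every simple one. Then there are a regular algebra $R$ and a surjection $\pi\colon\V(R)\to M$ such that
\[
\pi(a)=\pi(b)\quad\Longrightarrow\quad a+t=b+t\ \text{ for some $t$ with $\pi(t)\le n\pi(a)$, $n\in\N$.}
\]
Hence $K_0(R)\cong G(M)$ as preordered groups, and likewise for every order-ideal of $M$. In particular, the preordered $K_0$ of any countable simple exchange ring, or of any separable simple $C^*$-algebra of real rank zero, is the $K_0$ of a regular ring. With no hypothesis on the countable conical refinement monoid $M$, we obtain $G(M)$ as an order retract of some $K_0(R)$ (Theorem \ref{retract}).

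These results do not settle the Realization Problem itself, since $\pi$ need not be injective. Also, our algebras have no identity, even when $M$ has an order-unit.

The paper has five sections. Section 1 shows that in a weakly divisible monoid the element $x$ in a relation $x+y=x+z$ can be shrunk by a definite proportion. Section 2 contains an approximate version of Shen's criterion \cite{EHS}, valid in every conical refinement monoid. In Section 3 we use both facts to cover $M$ by a dimension monoid in which each relation of $M$ holds up to a sequence of errors, all of which fit into one new generator. The new generators create new relations, and the main difficulty is to keep the errors under control for these as well. In Section 4 we enlarge a regular algebra so that one such sequence of errors becomes a stable isomorphism. Section 5 assembles the algebra $R$.

Several ideas are borrowed. Covers of refinement monoids by dimension monoids were used by Perera and R{\o}rdam \cite{PR}. The relations of Section 4 are modelled on the monoid studied by Ara and Goodearl in \cite{AG}. Gluing a forward shift to a backward shift comes from Bergman's example \cite[Example 5.10]{Goo}, and the use of an enumeration of the scalars to keep a shift regular comes from Chuang and Lee \cite{CL}. Proposition \ref{compress} is an algebraic analogue of the marker lemma of topological dynamics.

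We now fix the terminology. Monoids are commutative, $\N=\{0,1,2,\dots\}$, and $a\le b$ means that $a+c=b$ for some $c$. A monoid is \emph{conical} if $a+b=0$ implies $a=b=0$. It is a \emph{refinement monoid} if, whenever $\sum a_i=\sum b_j$, there is a matrix with row sums $a_i$ and column sums $b_j$. It is \emph{strongly separative} if $a+c=b+c$ and $c\le na$ imply $a=b$. An \emph{order-ideal} is a submonoid that is also a lower subset, and a \emph{simplicial} monoid is a free commutative monoid with a finite basis. The group $G(M)$ is preordered by the image of $M$.

Rings need not have an identity. A regular ring $R$ has local units, $\V(R)$ is the monoid of equivalence classes of idempotents in $M_\infty(R)$, and $K_0(R)=G(\V(R))$. We call $R$ strongly separative if $\V(R)$ is. We use the following standard facts (see \cite{Goo}, \cite[Section 1]{AGOP} and \cite[Section 2]{AG}).
\begin{itemize}
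\item An extension of a regular ring by a regular ring is regular.
\item If $R$ is regular, then $\V(R)$ is a conical refinement monoid. Its order-ideals are the monoids $\V(J)$ for the ideals $J$ of $R$, and $\V(R/J)=\V(R)/\V(J)$.
\item If $\varepsilon\in M_\infty(R)$ is idempotent, then $\V(\varepsilon M_\infty(R)\varepsilon)$ is the order-ideal of $\V(R)$ generated by $[\varepsilon]$.
\item The functor $\V$ commutes with direct limits.
\end{itemize}
Finally, if $J$ is an ideal of a unital regular ring $A$, there is an exact sequence
\begin{equation}\label{exact}
K_1(A/J)\xrightarrow{\ \partial\ }K_0(J)\longrightarrow K_0(A).
\end{equation}
If $b\in A$ is invertible modulo $J$ and $bb'b=b$, then $\partial[b+J]=[1-b'b]-[1-bb']$; see \cite[Section 1]{MM}.

\section{Shrinking a relation in a refinement monoid.}

A monoid is \emph{weakly divisible} if each of its elements has the form $2u+3v$. A conical refinement monoid is weakly divisible if and only if none of its quotients by order-ideals has an order-ideal isomorphic to $\N$. In particular, a nonzero simple conical refinement monoid is either weakly divisible or isomorphic to $\N$ \cite[Proposition 2.6 and Corollary 2.7]{OPR}. We only need the following consequence of weak divisibility.

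\begin{definition}
A monoid $M$ is \emph{compressible} if, whenever $x+y=x+z$ in $M$, there are $x',r\in M$ such that
\[
x=x'+r,\qquad x'+y=x'+z,\qquad x'\le 6(r+y+z).
\]
\end{definition}

\begin{pro}\label{compress}
A conical refinement monoid is compressible if it is cancellative, weakly divisible or simple.
\end{pro}

\begin{proof}
In the cancellative case take $x'=0$ and $r=x$. The simple case follows from the other two. So let $x+y=x+z$ with $x=2u+3v$, and put $h=u+v$. Then $x=h+h+v\le 3h$. Choose a refinement
\[
\begin{array}{c|cccc}
 & h&h&v&z\\ \hline
h& a_1&a_2&a_3&a_4\\
h+v+y& b_1&b_2&b_3&b_4
\end{array}
\]
and then refine $a_1+b_1=a_2+b_2$, writing
\[
a_1=f+g,\quad a_2=f+g',\quad b_1=g'+f',\quad b_2=g+f'.
\]
Thus $h=f+g+g'+f'$. Put $r=f+g+g'+a_3$. The first row and the third column give
\[
h=r+f+a_4,\qquad h+v=r+f'+b_3 .
\]
Let $x'=h+f'+b_3$. Then $x=x'+r$ and $x'=f+a_4+(h+v)$. Using the second row, we get
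\[
x'+y=f+a_4+b_1+b_2+b_3+b_4=z+(f+g+g'+f')+f'+b_3=x'+z.
\]
Finally $f\le r$ and $a_4\le z$, so $h\le 2r+z$ and $x'\le 3h\le 6r+3z$.
\end{proof}

\section{Cancellation in simplicial monoids lying over $M$.}

In this section and the next, $M$ is a conical refinement monoid. A \emph{labelled simplicial monoid} is a simplicial monoid $F$ with a homomorphism $\f\colon F\to M$. We call $\f(a)$ the \emph{label} of $a$, and we call the basis elements of $F$ its \emph{generators}. A \emph{subdivision} is a label-preserving homomorphism to another labelled simplicial monoid that sends no generator to $0$. After a subdivision we keep the names of elements for their images, and we keep the letter $\f$.

In general, two elements with the same label cannot be made equal by a subdivision. The next lemma says that we can cancel a common part, after which the remainders are matched only through the cancelled part and the extra summands.

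\begin{lem}\label{cancel}
Let $F$ be a labelled simplicial monoid, and let $y,z\in F$ and $p,q,x\in M$ satisfy
\begin{equation}\label{rel}
\f(y)+p+x=\f(z)+q+x.
\end{equation}
After a suitable subdivision there are decompositions $y=c+y'$ and $z=c+z'$, and elements $w,a,y^\circ,z^\circ\in M$, such that $a\le p+q$ and
\[
x+\f(c)=w+y^\circ=w+z^\circ,\qquad \f(y')+p=a+y^\circ,\qquad \f(z')+q=a+z^\circ .
\]
\end{lem}

\begin{proof}
Write $y$ and $z$ as sums of generators, with repetitions, and call the summands \emph{terms}. Choose a refinement matrix for \eqref{rel} with one row for each term of $y$, a $p$-row and an $x$-row, and with one column for each term of $z$, a $q$-column and an $x$-column. An entry is \emph{inner} if both its row and its column belong to terms. The \emph{weight} of an inner entry is the multiplicity in $y$ of the generator of its row, plus the multiplicity in $z$ of the generator of its column.

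If a term of $y$ and a term of $z$ are the same generator $g$, we can \emph{cancel} them. We remove them from $y$ and $z$, add their row to the $x$-row and their column to the $x$-column, and replace $x$ by $x+\f(g)$. The result is a refinement matrix for the new relation. So we may assume that $y$ and $z$ have no generator in common. We claim that finitely many subdivisions and cancellations make all inner entries zero.

Choose a nonzero inner entry $r$ of the largest weight, in position $(u,v)$. Let the term $u$ be the generator $g$, of multiplicity $m$ in $y$. Let the term $v$ be the generator $h$, of multiplicity $n$ in $z$. Let $g_1$ be the sum of the other entries in row $u$, and $h_1$ the sum of the other entries in column $v$. Replace $g$ and $h$ by three generators $f,g',h'$ with labels $r,g_1,h_1$, using the subdivision
\[
g\mapsto f+g',\qquad h\mapsto f+h'.
\]
Each row belonging to $g$ must now be split into an $f$-row and a $g'$-row. For row $u$, the $f$-row receives the entry in column $v$ and the $g'$-row receives the rest. For the other rows we use refinement. Then we split the columns belonging to $h$ in the same way: the $f$-column of $v$ receives the entry $r$ in the $f$-row of $u$, and the $h'$-column of $v$ receives the rest. Finally we cancel $\min(m,n)$ pairs of terms $f$, including the pair coming from $u$ and $v$. The new $y$ and $z$ again have no generator in common.

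Since $M$ is conical, zero entries split into zeros. The entry $(u,v)$ leaves no nonzero inner entry behind. The generators $g'$ and $h'$ have multiplicities $m$ and $n$. If $f$ survives in $y$, its multiplicity is $m-n<m$, and if it survives in $z$, its multiplicity is $n-m<n$. So every other inner entry splits into one inner entry of the same weight, some inner entries of smaller weight, and some entries that are no longer inner. Therefore the largest weight of a nonzero inner entry does not increase, and the number of nonzero inner entries of the former largest weight decreases. The claim follows by induction.

Let $c$ be the sum of all the terms cancelled from $y$, and let $y',z'$ be what remains. In the final matrix, let $w$ be the entry common to the $x$-row and the $x$-column. Let $y^\circ$ be the sum of the rest of the $x$-column, $z^\circ$ the sum of the rest of the $x$-row, and $a$ the sum of all other entries. The stated equalities are row and column sums. Every nonzero entry contributing to $a$ lies in the $p$-row or the $q$-column, so $a\le p+q$.
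\end{proof}

\section{A tower of monoids covering $M$.}

The monoids that we shall realize exactly have the following form.

\begin{definition}\label{tower}
A \emph{tower} is a sequence of monoids $D_0\to D_1\to D_2\to\cdots$ with these properties. The monoid $D_0$ is the direct limit of a sequence of simplicial monoids. For $j\ge1$, the monoid $D_j$ is obtained from $D_{j-1}$ by adjoining generators $t_{j,n}$, $n\ge0$, subject to
\begin{equation}\label{T1}
t_{j,n}=t_{j,n+1}+y_{j,n+1}+z_{j,n+1}+e_{j,n+1}.
\end{equation}
Here the $e_{j,n}$ come from nonzero elements of $D_0$, and the $y_{j,n},z_{j,n}\in D_{j-1}$ satisfy
\begin{equation}\label{T2}
y_{j,n}=c_{j,n+1}+y_{j,n+1},\qquad z_{j,n}=c_{j,n+1}+z_{j,n+1}
\end{equation}
for some $c_{j,n+1}\in D_{j-1}$. The \emph{monoid of the tower} is the quotient $\overline D$ of $D=\varinjlim D_j$ by the relations
\begin{equation}\label{T3}
t_{j,n}+y_{j,n}=t_{j,n}+z_{j,n}\qquad(j\ge1,\ n\ge0).
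\end{equation}
\end{definition}

\begin{pro}\label{cover}
Let $M$ be countable and compressible. There are a tower and a surjective homomorphism $\pi\colon\overline D\to M$ with the following property: if $\pi(a)=\pi(b)$, then $a+t=b+t$ for some $t\in\overline D$ such that $\pi(t)\le n\pi(a)$ for some $n\in\N$.
\end{pro}

\begin{proof}
Define increasing sequences of integers by
\[
\kappa_0=1,\qquad N_j=27\kappa_{j-1},\qquad \kappa_j=N_j(N_j+2).
\]
Starting from $F=0$, we modify a labelled simplicial monoid $F$ by subdivisions, in infinitely many rounds. After round $n$, the basis of $F$ consists of some \emph{ordinary} generators and of $n$ \emph{tails} $t_1,\dots,t_n$. For $a\in F$ we write $a=a^\flat+a^\sharp$, where $a^\flat$ is a sum of ordinary generators and $a^\sharp$ is a sum of tails. Ordinary generators will always be sent to sums of ordinary generators.

Each tail $t_j$ comes with elements $y_j,z_j\in F$ and $x_j\in M$. At the end of each round, $y_j$ and $z_j$ involve no tail $t_i$ with $i\ge j$, and
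\begin{gather}
x_j+\f(y_j)=x_j+\f(z_j),\label{I1}\\
\f(t_j)=(N_j+1)L_j,\quad\text{where}\quad L_j=2x_j+\f(y_j+z_j)+\f\big((y_j+z_j)^\sharp\big).\label{I2}
\end{gather}

Round $n+1$ begins with Steps $1,\dots,n$, in this order. Step $j$ subdivides the ordinary generators, leaves the tails $t_i$ with $i\neq j$ alone, and replaces $t_j$ by an element $s_j$. This element involves a new tail with index $j$ and no tail with larger index, and it satisfies
\begin{equation}\label{I3}
\f(s_j^\sharp)\le\kappa_j\,\f(s_j^\flat).
\end{equation}
The later steps of the round do not change either side of \eqref{I3}.

\smallskip
\emph{Step $j$.} Let $y,z,x,L$ be the data attached to $t_j$ at the end of round $n$. Let $\ell$ be the value of $\f((y+z)^\sharp)$ at that time, and let $\ell'$ be its value now, after Steps $1,\dots,j-1$. Every tail $t_i$ occurring in $y+z$ has been replaced by $s_i$. So \eqref{I3} gives an element $\omega\in M$ with
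\begin{equation}\label{omega}
\ell=\ell'+\omega,\qquad \ell'\le\kappa_{j-1}\omega .
\end{equation}

Apply Lemma \ref{cancel} to the submonoid spanned by the ordinary generators, with the elements $y^\flat,z^\flat$ and with $p=\f(y^\sharp)$, $q=\f(z^\sharp)$. Note that $p+q=\ell'$. Putting the tails back, we obtain $y=c+y'$ and $z=c+z'$ with $c^\sharp=0$, and
\[
x+\f(c)=w+y^\circ=w+z^\circ,\quad \f(y')=a+y^\circ,\quad\f(z')=a+z^\circ,\quad a\le\ell'.
\]
In particular $w+\f(y')=w+\f(z')$. Since $M$ is compressible, we can write $w=x'+r$ with
\[
x'+\f(y')=x'+\f(z'),\qquad x'\le6\big(r+\f(y'+z')\big).
\]
The new data are $y',z',x'$. They satisfy \eqref{I1}, and the corresponding value of $L_j$ is $L'=2x'+\f(y'+z')+\ell'$.

Put $\rho=2r+y^\circ+z^\circ$ and $v=\rho+\omega$. Then
\begin{equation}\label{decrease}
L=2\big(x+\f(c)\big)+\f(y'+z')+\ell=2w+y^\circ+z^\circ+\f(y'+z')+\ell'+\omega=L'+v.
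\end{equation}
Moreover $r+\f(y'+z')=r+y^\circ+z^\circ+2a\le\rho+2\ell'$. Together with \eqref{omega}, this gives
\begin{equation}\label{geometric}
L'\le13(\rho+2\ell')+\ell'=13\rho+27\ell'\le N_jv .
\end{equation}
Since $\f(y'+z')\le L'\le N_jv$, there is $f\in M$ with $f\ge v$ and $(N_j+1)v=\f(y'+z')+f$. By \eqref{decrease},
\[
\f(t_j)=(N_j+1)L'+\f(y'+z')+f .
\]
So we may introduce a new tail $t_j'$ with label $(N_j+1)L'$ and a new ordinary generator $e$ with label $f$, and replace $t_j$ by
\[
s_j=t_j'+y'+z'+e .
\]
The new tail satisfies \eqref{I2}, and it takes over the name $t_j$. By \eqref{geometric},
\[
\f(s_j^\sharp)\le(N_j+2)L'\le\kappa_jv\le\kappa_jf\le\kappa_j\,\f(s_j^\flat),
\]
which is \eqref{I3}. This completes Step $j$.

\smallskip
To finish round $n+1$, we adjoin an ordinary generator whose label is the $(n+1)$-th term of a fixed sequence listing all elements of $M$. Then we choose $y_{n+1},z_{n+1}\in F$ with the same label, put $x_{n+1}=0$, and adjoin a tail $t_{n+1}$ with the label prescribed by \eqref{I2}. Only countably many pairs with equal labels occur during the whole construction. So we can arrange that each of them is chosen in some round.

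Let $D_j$ be the direct limit of the submonoids of $F$ spanned by the ordinary generators and by the tails of index at most $j$. Let $t_{j,n},y_{j,n},z_{j,n},x_{j,n}$ be the values of $t_j,y_j,z_j,x_j$ at the end of round $j+n$. Step $j$ gives \eqref{T1} and \eqref{T2}. Once $t_j$ exists, the submonoid defining $D_j$ is the direct sum of $\N t_j$ and the submonoid defining $D_{j-1}$. Hence $D_j$ has the presentation required in Definition \ref{tower}. The elements $e_{j,n}$ are nonzero in $D_0$, because subdivisions send no generator to $0$. Thus we have a tower, and the labels define a surjective homomorphism $\f\colon D\to M$.

We have $\f(t_{j,n})\ge x_{j,n}$, so by \eqref{I1} the map $\f$ respects the relations \eqref{T3}. It therefore induces $\pi\colon\overline D\to M$. If $\pi(a)=\pi(b)$, then $a$ and $b$ are the images of $y_{j,0}$ and $z_{j,0}$ for some $j$. Let $t$ be the image of $t_{j,0}$. Then $a+t=b+t$ by \eqref{T3}. Since $x_{j,0}=0$, \eqref{I2} gives $\pi(t)\le4(N_j+1)\pi(a)$.
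\end{proof}

Compressibility served to obtain \eqref{geometric}, which is what allows tails to occur in later relations. Without it we can still treat all relations between ordinary generators.

\begin{pro}\label{cover2}
Let $M$ be countable. There are a tower in which all $y_{j,n},z_{j,n}$ come from $D_0$, and a homomorphism $\pi\colon\overline D\to M$, with these properties: the composite $\f\colon D_0\to\overline D\to M$ is surjective, and every pair of elements of $D_0$ with the same image in $M$ is of the form $(y_{j,0},z_{j,0})$.
\end{pro}

\begin{proof}
Repeat the previous construction, choosing only pairs that involve no tails, and replace \eqref{I2} by $\f(t_j)=2x_j+\f(y_j+z_j)$. In Step $j$ we now have $p=q=0$, so $a=0$. Thus
\[
x+\f(c)=w+\f(y')=w+\f(z').
\]
Take $x'=w$. Then
\[
2x+\f(y+z)=\big(2x'+\f(y'+z')\big)+\f(y'+z').
\]
So $t_j$ can be replaced by $t'_j+y'+z'+e$, where $e$ is a new ordinary generator with label $0$. The rest of the argument is unchanged.
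\end{proof}

\section{Extending a regular algebra by a field of rational functions.}

Throughout this section $k$ is a countable algebraically closed field and $I$ is a countable, strongly separative, regular $k$-algebra. We are given elements $y_n,z_n$ $(n\ge0)$ and $c_n,e_n$ $(n\ge1)$ of $\V(I)$ such that
\[
y_n=c_{n+1}+y_{n+1},\qquad z_n=c_{n+1}+z_{n+1},\qquad e_n\ne0 .
\]
Put $p_n=y_n+z_n+e_n$ for $n\ge1$. Let $W$ be the monoid obtained from $\V(I)$ by adjoining generators $\tau_n$, $n\ge0$, subject to
\begin{equation}\label{W}
\tau_n=\tau_{n+1}+p_{n+1},\qquad \tau_n+y_n=\tau_n+z_n .
\end{equation}
We shall construct a regular algebra $S$ containing $I$ with $\V(S)\cong W$.

After replacing $I$ by $M_\infty(I)$, we can choose idempotents $P_n\in I$ of class $p_n$. Let $P_0$ be a formal identity. Consider the algebra of all matrices $(a_{mn})_{m,n\ge0}$ with $a_{mn}\in P_mIP_n$ that have finitely many nonzero entries in each row and each column. The matrices with finitely many nonzero entries form an ideal $J$. This ideal is a directed union of corners of matrix algebras over $I$, so it is regular. It contains $I$ as its $(0,0)$ corner, and the inclusion identifies $\V(I)$ with $\V(J)$.

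Let $B$ be the subalgebra of matrices whose row $0$ and column $0$ vanish, and put $J_B=B\cap J$. Thus $B$ consists of the endomorphisms of $\bigoplus_{n\ge1}P_nI$ that have a row-finite matrix. For $m\ge0$, let $1_m\in B$ be the projection onto $\bigoplus_{n>m}P_nI$. The identity of $B$ is $1_0$, and $B/J_B\ne0$ because all $P_n$ are nonzero.

\begin{lem}\label{shift}
There is $\xi\in B$ with the following property. For all $\lambda\in k$ and $m\ge0$ there are $b,b'\in1_mB1_m$ such that $b\equiv\xi-\lambda 1_0\pmod{J_B}$ and $bb'b=b$, while $1_m-bb'$ and $1_m-b'b$ are idempotents of $J_B$ with classes $y_{m+1}$ and $z_{m+1}$, respectively.
\end{lem}

\begin{proof}
Write $P_nI=Y_n\oplus Z_n\oplus E_n$, with summands of classes $y_n,z_n,e_n$. Choose decompositions $Y_n=C_n\oplus Y_n'$ and $Z_n=C_n'\oplus Z_n'$, together with isomorphisms
\[
Y_n'\to Y_{n+1},\qquad C_n\to C_n',\qquad Z_{n+1}\to Z_n' .
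\]
Put $Q_m=\bigoplus_{n>m}(Y_n\oplus Z_n)$. Let $\theta_m$ be the endomorphism of $Q_m$ that vanishes on $Z_{m+1}$ and is given by these isomorphisms on the other summands. It maps the natural complement of $Z_{m+1}$ bijectively onto that of $Y_{m+1}$. Let $\theta_m^*$ be the inverse of this bijection, extended by $0$ on $Y_{m+1}$.

Choose a sequence $(\mu_n)$ in which every element of $k$ occurs infinitely often, and a sequence $(\nu_n)$ of distinct elements of $k$. Let $\mu$ act on $Y_n\oplus Z_n$ as the scalar $\mu_n$. Define $\xi$ to be $\theta_0+\mu$ on $Q_0$ and $\nu_n$ on $E_n$.

Fix $\lambda$ and $m$, and consider the endomorphism $\eta=\theta_m^*(\mu-\lambda)$ of $Q_m$. Call an index $n$ a \emph{stop} if $\mu_n=\lambda$. We have
\[
\eta(Y_{m+1})=0,\qquad \eta(Y_{n+1})\subseteq Y_n,\qquad\eta(Z_n)\subseteq Y_n\oplus Z_{n+1},
\]
and $\eta$ kills $Y_n\oplus Z_n$ when $n$ is a stop. So, under the powers of $\eta$, a $Z$-component moves up no further than the next stop, and a $Y$-component moves down until it is killed. As there are infinitely many stops, each $Y_n\oplus Z_n$ is killed by a power of $\eta$. Hence $u=1+\eta$ has the inverse $\sum_{i\ge0}(-\eta)^i$. The $(l,n)$ entry of this inverse vanishes if there is a stop strictly between $l$ and $n$, so its matrix is row-finite.

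On $Q_m$ put $b=\theta_mu$ and $b'=u^{-1}\theta_m^*$. On $E_n$, for $n>m$, let $b$ be the scalar $\nu_n-\lambda$ if this is nonzero and $1$ otherwise, and let $b'$ be the inverse scalar. On $Q_m$ we have $b=\theta_m+\theta_m\theta_m^*(\mu-\lambda)$, and $\nu_n=\lambda$ for at most one $n$. Thus $b\equiv\xi-\lambda1_0\pmod{J_B}$. The idempotent $1_m-bb'$ is the projection onto $Y_{m+1}$, which gives $bb'b=b$. The idempotent $1_m-b'b$ equals $u^{-1}\zeta u$, where $\zeta$ is the projection onto $Z_{m+1}$. It is equivalent to $\zeta$ through the elements $\zeta u$ and $u^{-1}\zeta$ of $J_B$.
\end{proof}

By the lemma, each $\xi-\lambda1_0$ is invertible modulo $J_B$. Since $k$ is algebraically closed, the assignment $s\mapsto\xi+J_B$ extends to an embedding of the field $k(s)$ in $B/J_B$. Let $B_0\subseteq B$ be the preimage of this field, and put
\[
S=J+B_0 .
\]
Then $S$ is a countable algebra and $S/J\cong k(s)$, so $S$ is regular. The elements $b,b'$ of Lemma \ref{shift} lie in $B_0$.

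\begin{theo}\label{extension}
The algebra $S$ is strongly separative. The natural map $\V(I)\to\V(S)$ is injective, and it extends to an isomorphism $W\to\V(S)$ with $\tau_m\mapsto[1_m]$.
\end{theo}

\begin{proof}
The natural map is injective because $\V(I)=\V(J)$ and $J$ is an ideal of $S$.

\smallskip
\emph{The relations hold.} Clearly $[1_m]=[1_{m+1}]+p_{m+1}$. With $b,b'$ as in Lemma \ref{shift}, the idempotents $bb'$ and $b'b$ have the same class $\delta\in\V(S)$, and $[1_m]=\delta+y_{m+1}=\delta+z_{m+1}$. Hence
\[
[1_m]+y_{m+1}=\delta+z_{m+1}+y_{m+1}=[1_m]+z_{m+1}.
\]
Adding $c_{m+1}$ gives the second relation in \eqref{W}. So we have a homomorphism $\psi\colon W\to\V(S)$.

\smallskip
\emph{Surjectivity.} Let $\alpha\in\V(S)$ have image $r$ in $\V(S/J)=\N$. Then $\alpha+a_1=r[1_0]+a_2$ with $a_1,a_2\in\V(J)$. By refinement, $\alpha=\gamma+a_3$ and $r[1_0]=\gamma+a_4$ with $a_3,a_4\in\V(J)$. Thus $\gamma$ is the class of $1-f$ for an idempotent $f\in M_r(J_B)$, where $1$ is the identity of $M_r(B)$. For large $m$ we have $f=gfg$, where $g=\operatorname{diag}(1_0-1_m,\dots,1_0-1_m)$. Therefore $\gamma=r[1_m]+[g-f]$, and $\alpha$ lies in the image of $\psi$.

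\smallskip
\emph{Injectivity and strong separativity.} Both follow from this claim: \emph{if $\alpha,\beta\in W$ and $\psi(\alpha)+\gamma=\psi(\beta)+\gamma$, where $\gamma$ is bounded by a multiple of $\psi(\alpha)$, then $\alpha=\beta$.}

By \eqref{W} we can write $\alpha=r\tau_m+a$ and $\beta=r'\tau_m+a'$, with the same $m$ and with $a,a'\in\V(I)$. Passing to $\V(S/J)$, we see that $r=r'$. If $r=0$, then $\gamma\in\V(I)$, and $a=a'$ because $I$ is strongly separative.

Let $r\ge1$. Let $\varepsilon$ be the block diagonal idempotent made of $r$ copies of $1_m$ and an idempotent of class $a$ over $J$. Put $A=\varepsilon M_\infty(S)\varepsilon$ and $J_A=\varepsilon M_\infty(J)\varepsilon$, so that $A/J_A\cong M_r(k(s))$. The monoid $H=\V(J_A)$ consists of the elements of $\V(I)$ that are bounded by a multiple of $\psi(\alpha)$. Such a bound is implemented by matrices over $J$, which involve only finitely many indices. So each element of $H$ is bounded by a multiple of $a+p_{m+1}+\dots+p_n$ for some $n$.

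We have $a,a'\in H$ and $\gamma\in\V(A)$, so $a-a'$ lies in the kernel of $K_0(J_A)\to K_0(A)$. The group $K_1(A/J_A)=k(s)^\times$ is generated by the nonzero scalars and the elements $s-\lambda$. The map $\partial$ of \eqref{exact} vanishes on the scalars. By Lemma \ref{shift}, it sends each $s-\lambda$ to $z_{m+1}-y_{m+1}$. Hence $a-a'=l(y_{m+1}-z_{m+1})$ in $G(H)$ for some $l\in\Z$. The rest of the argument is symmetric in $y$ and $z$, so we may assume $l\ge0$. Then
\[
a+lz_{m+1}+d=a'+ly_{m+1}+d\qquad\text{for some }d\in H .
\]
Choose $n_0>m$ such that $d$ is bounded by a multiple of $a+p_{m+1}+\dots+p_{n_0}$, and put $n=n_0+l$. There is $c\le p_{m+1}$ with $y_{m+1}=c+y_n$ and $z_{m+1}=c+z_n$. Since $p_i\ge y_n+z_n$ for $n_0<i\le n$, we can write
\[
r(p_{m+1}+\dots+p_n)=q+ly_n+lz_n\quad\text{with}\quad q\ge p_{m+1}+\dots+p_{n_0}.
\]
Now
\[
(a+q+lz_n)+(d+lc)=(a'+q+ly_n)+(d+lc),
\]
and $d+lc$ is bounded by a multiple of $a+q$. Strong separativity of $I$ gives $a+q+lz_n=a'+q+ly_n$. Using \eqref{W} and $r\ge1$, we conclude that
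\[
\alpha=r\tau_n+(a+q+lz_n)+ly_n=r\tau_n+(a'+q+ly_n)+lz_n=\beta .\qedhere
\]
\end{proof}

\section{The regular algebra and its Grothendieck group.}

From now on $k$ is any countable field.

\begin{pro}\label{realize}
The monoid $\overline D$ of any tower is isomorphic to $\V(R)$ for a countable, strongly separative, regular $k$-algebra $R$.
\end{pro}

\begin{proof}
An algebra over the algebraic closure of $k$ is a $k$-algebra, so we may assume that $k$ is algebraically closed. Every sequence of simplicial monoids is induced by a sequence of matricial $k$-algebras and possibly non-unital homomorphisms \cite{Ell}. So there is an ultramatricial algebra $R_0$ with $\V(R_0)\cong D_0$. This monoid is cancellative, hence strongly separative.

Let $\overline D_j$ be the quotient of $D_j$ by the relations \eqref{T3} whose first index is at most $j$. Suppose that $R_{j-1}$ is a countable, strongly separative, regular algebra with $\V(R_{j-1})\cong\overline D_{j-1}$, and that $D_0\to\overline D_{j-1}$ is injective. Then the $e_{j,n}$ are nonzero in $\V(R_{j-1})$. The monoid $\overline D_j$ is obtained from $\overline D_{j-1}$ by a presentation of the form \eqref{W}. By Theorem \ref{extension}, there is an algebra $R_j\supseteq R_{j-1}$ with the same properties for the index $j$, and the inclusion induces the map $\overline D_{j-1}\to\overline D_j$. Take $R=\bigcup_jR_j$.
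\end{proof}

\begin{theo}\label{main}
Let $M$ be a countable conical refinement monoid that is weakly divisible, cancellative or simple, or more generally compressible. There are a countable regular $k$-algebra $R$ and a surjective homomorphism $\pi\colon\V(R)\to M$ with the following properties.
\begin{enumerate}
\item If $\pi(a)=\pi(b)$, then $a+t=b+t$ for some $t\in\V(R)$ such that $\pi(t)\le n\pi(a)$ for some $n\in\N$.
\item The map $\pi$ induces an isomorphism of preordered groups $K_0(R)\cong G(M)$.
\item Let $N$ be an order-ideal of $M$, and let $R_N$ be the ideal of $R$ with $\V(R_N)=\pi^{-1}(N)$. Then $\pi$ induces an isomorphism of preordered groups $K_0(R_N)\cong G(N)$.
\item The algebra $R$ is strongly separative.
\end{enumerate}
\end{theo}

\begin{proof}
Propositions \ref{compress}, \ref{cover} and \ref{realize} give $R$ and $\pi$ with properties (1) and (4). Property (2) is the case $N=M$ of (3).

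For (3), note that $\pi$ maps $\V(R_N)$ onto $N$. So the induced map $K_0(R_N)\to G(N)$ is surjective and carries the positive cone onto the positive cone. Suppose that $a,b\in\V(R_N)$ have the same image in $G(N)$. Then $\pi(a+d)=\pi(b+d)$ for some $d\in\V(R_N)$. By (1), we have $a+d+t=b+d+t$ for some $t$ with $\pi(t)\in N$. Thus $a=b$ in $K_0(R_N)$.
\end{proof}

\begin{theo}\label{retract}
Let $M$ be any countable conical refinement monoid. There are a countable, strongly separative, regular $k$-algebra $R$ and positive homomorphisms
\[
G(M)\xrightarrow{\ \iota\ }K_0(R)\xrightarrow{\ \pi_*\ }G(M)
\]
such that $\pi_*\iota$ is the identity and the cokernel of $\iota$ is free abelian.
\end{theo}

\begin{proof}
Apply Proposition \ref{realize} to the tower of Proposition \ref{cover2}. By \eqref{T1}, \eqref{T2} and \eqref{T3},
\[
K_0(R)=G(\overline D)=G_0\oplus\bigoplus_{j\ge1}\Z t_{j,0},\qquad\text{where}\quad G_0=G(D_0)/\langle y_{j,0}-z_{j,0}\mid j\ge1\rangle .
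\]
The map $\pi_*$ sends $G_0$ onto $G(M)$. If $y,z\in D_0$ have the same image in $G(M)$, then $\f(y+d)=\f(z+d)$ for some $d\in D_0$. So $(y+d,z+d)$ is one of the pairs $(y_{j,0},z_{j,0})$, and $y=z$ in $G_0$. Thus $\pi_*$ restricts to an isomorphism $G_0\to G(M)$. Its inverse $\iota$ is positive because $\f(D_0)=M$.
\end{proof}

\begin{cor}
Each of the following preordered groups is the $K_0$ of a countable regular $k$-algebra:
\begin{enumerate}
\item every countable directed partially ordered abelian group with Riesz interpolation;
\item $K_0(A)$, where $A$ is a countable unital exchange ring that is simple or has weakly divisible $\V(A)$;
\item $K_0(A)$, where $A$ is a separable $C^*$-algebra of real rank zero that is simple or nowhere scattered.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the positive cone is a cancellative conical refinement monoid. In (2) and (3), $\V(A)$ is a countable conical refinement monoid \cite{AGOP} with Grothendieck group $K_0(A)$, and it is simple if $A$ is. For a $C^*$-algebra of real rank zero, being nowhere scattered is equivalent to weak divisibility of $\V(A)$ \cite[Theorem 9.1]{TV}. So Theorem \ref{main} applies in each case.
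\end{proof}

When the group itself is divisible, no hypothesis on the monoid is needed, and we obtain a characterization.

\begin{cor}
Let $G$ be a preordered abelian group on which multiplication by some integer $n\ge2$ is an order automorphism. Then $G$ is the $K_0$ of a countable regular ring if and only if it is the Grothendieck group of a countable conical refinement monoid.
\end{cor}

\begin{proof}
The condition is necessary, since we may take the monoid $\V(R)$. Conversely, let $G=G(M)$. The direct limit $M'$ of $M\xrightarrow{n}M\xrightarrow{n}\cdots$ is a countable conical refinement monoid, and $G(M')\cong G$ as preordered groups. Every element of $M'$ is divisible by $n$, and $n$ is a sum of twos and threes. So $M'$ is weakly divisible, and Theorem \ref{main} applies.
\end{proof}

\begin{re}
The algebras of Proposition \ref{realize} are close to semiartinian. In the notation of its proof, the ideals $RR_jR$ form an ascending chain with union $R$. The first is Morita equivalent to the ultramatricial algebra $R_0$, and each successive factor is Morita equivalent to a rational function field. Thus $R/RR_0R$ is semiartinian. The chain is strictly ascending, which is why $R$ has no identity.
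\end{re}

Two parts of the stable problem are left open by this construction. The first is whether the free complement in Theorem \ref{retract} can be removed when $M$ is not compressible. The second is whether $R$ can be chosen with an identity when $M$ has an order-unit.

\end{document}
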